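\documentclass[a4paper,11pt]{amsart}
\usepackage[centering, totalwidth=380pt, totalheight=600pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CA}{\mathscr A}
\newcommand{\CB}{\mathscr B}
\newcommand{\CC}{\mathscr C}
\newcommand{\CD}{\mathscr D}
\newcommand{\CX}{\mathscr X}
\newcommand{\PP}{\mathcal P}
\newcommand{\Y}{\mathrm Y}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\tor}{\mathbin{\relbar\joinrel\mapstochar\joinrel\rightarrow}}

\begin{document}

\title{Absolute colimits by transposition}
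\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18D20}
\keywords{absolute colimit, module, enriched category}

\begin{abstract}
  We give a short proof of Garner and Street's characterisation of
  absolute weighted colimits in categories enriched over a bicategory.
  A cocone $\alpha\colon M\Ra\CC(F,Z)$ transposes to a module morphism
  $\bar\alpha\colon F\circ M\Ra Z$. A single identity shows that the
  absoluteness of $\alpha$, and the equations of Garner and Street,
  each express the invertibility of $\bar\alpha$.
\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{Par}, Par\'e described by equations the colimits in an
ordinary category which every functor preserves, and showed that the
Yoneda embedding is the only functor one needs to test. For enriched
categories, Street~\cite{StAbs} determined the weights all of whose
colimits are absolute, and Garner~\cite{Gar} gave equations for
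colimits with such weights. Recently, Garner and
Street~\cite[Theorem~1.1]{GS} treated an arbitrary weight $M$ and an
individual diagram $F$. They show that an absolute colimit exists just
when the module $F\circ M$ is representable, and just when a certain
pair of equations can be solved.

Their proof passes from absoluteness to representability by way of the
equations. It maps $\CC$ into the collage of $F\circ M$, and extracts
one equation from the existence of factorisations through a colimit
and the other from their uniqueness. It then shows that an idempotent
on $F\circ M$ is trivial. The converse is a separate argument.

The point of this note is that the converse argument can be run
backwards. It rests on the isomorphism
$\CC(F\circ M,1)\cong\CB(M,\CC(F,1))$. If we make the same
transposition with an arbitrary functor $H$ in place of the identity,
then the comparison map for $H$ becomes precomposition with a morphism
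$\bar\alpha\colon F\circ M\Ra Z$ \emph{which does not depend on $H$}.
Both implications now follow at once by Yoneda, and the formula which
proves this also identifies the equations. No collage is formed, no
cocone is factorised, and we need to know nothing about colimits in
presheaf categories.

The ingredients are not new. Testing on the Yoneda embedding is
Par\'e's idea, and its enriched form is folklore; compare~\cite{nLab}.
The morphism $\bar\alpha$, and its relation to the two equations,
appear in~\cite{GS}. Expressing preservation by $H$ through the module
$\CX(H,1)$ is standard in the theory of proarrow equipments begun by
Wood~\cite{Wood}; see Arkor and McDermott~\cite[Section~2]{AM}. The
latter authors take a form of the invertibility of $\bar\alpha$ as
their \emph{definition} of absoluteness, and relate it to
representability in their Lemma~2.32. Also close is
Koudenburg~\cite[Section~5]{Kou}, who relates Kan extensions into
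presheaf objects to composites of modules. Our contribution is the
economy of the proof, which uses none of these characterisations.

\section{Yoneda $\Rightarrow$ enriched Par\'e}

Our setting is that of~\cite{GS}. Categories are enriched over a
bicategory, assumed good enough for presheaf categories $\PP\CC$ to
exist and for modules to form a bicategory $\Mod$ with right liftings;
see~\cite{StCoh}. A module $T\colon\CA\tor\CC$ is the same thing as a
functor $\CA\to\PP\CC$, $A\mapsto T(-,A)$. We denote composition of
modules and whiskering by juxtaposition, vertical composition by a
dot, and the set of module morphisms $K\Ra L$ by $\Hom(K,L)$.
Coherence isomorphisms are suppressed. The right lifting $\CB(M,K)$ of
$K\colon\CX\tor\CB$ through $M\colon\CA\tor\CB$ is defined by a
bijection $\Hom(S,\CB(M,K))\cong\Hom(MS,K)$, natural in $S$.

We use two standard facts, both forms of the Yoneda lemma~\cite{StCoh}.
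\begin{enumerate}[(a),itemsep=0.25\baselineskip]
\item A functor $G$ with codomain $\CD$, regarded as the module
  $\CD(1,G)$, has the right adjoint $G^*=\CD(G,1)$ in $\Mod$, with
  unit $\eta_G$ and counit $\varepsilon_G$. The composites $G^*K$ and
  $LG$ are the restrictions $K(G-,-)$ and $L(-,G-)$, and
  $\varepsilon_GK\colon GG^*K\Ra K$ is given by the action of $\CD$
  on $K$.
\item The Yoneda embedding $\Y\colon\CC\to\PP\CC$ is fully faithful.
  If $G\colon\CA\to\PP\CC$ is the functor corresponding to
  $T\colon\CA\tor\CC$, then $T\cong\PP\CC(\Y,G)=\Y^*G$.
\end{enumerate}
Like any adjunction in a bicategory, $G\dashv G^*$ gives
\emph{transposition} bijections
\begin{equation}\label{transp}
  \Hom(K,G^*L)\cong\Hom(GK,L),\qquad \Hom(KG^*,L)\cong\Hom(K,LG),
\end{equation}
natural in $K$ and $L$. The first sends $\theta$ to
$\varepsilon_GL\cdot G\theta$.

Fix a module $M\colon\CA\tor\CB$ and a functor $F\colon\CB\to\CC$. A
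\emph{cocone} is a functor $Z\colon\CA\to\CC$ with a module morphism
$\alpha\colon M\Ra\CC(F,Z)=F^*Z$. For each functor $H\colon\CC\to\CX$,
applying $\alpha$, then $H$, then composition in $\CX$ gives a morphism
\begin{equation}\label{comp}
  \begin{aligned}
    M\,\CX(HZ,1)&\Ra\CC(F,Z)\,\CX(HZ,1)\\
    &\Ra\CX(HF,HZ)\,\CX(HZ,1)\Ra\CX(HF,1),
  \end{aligned}
\end{equation}
and hence a comparison map
\[
  \kappa_H\colon\CX(HZ,1)\Ra\CB(M,\CX(HF,1)).
\]
The cocone is an \emph{$M$-weighted colimit} of $F$ if $\kappa_{1_\CC}$
is invertible, and $H$ \emph{preserves} this colimit if $\kappa_H$ is
invertible. It is thus an \emph{absolute} colimit just when every
$\kappa_H$ is invertible.

Let $\bar\alpha=\varepsilon_FZ\cdot F\alpha\colon FM\Ra Z$ be the
transpose of $\alpha$. Everything will follow from the observation
that, for modules $S\colon\CX\tor\CA$ and $T\colon\CX\tor\CC$ and any
$t\colon ZS\Ra T$,
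\begin{equation}\label{key}
  \text{the transpose of}\quad F^*t\cdot\alpha S
  \quad\text{is}\quad t\cdot\bar\alpha S.
\end{equation}
Indeed,
$\varepsilon_FT\cdot FF^*t\cdot F\alpha S
 =t\cdot\varepsilon_FZS\cdot F\alpha S$ by interchange.

\begin{lemma}\label{lem}
  The comparison $\kappa_H$ is invertible if and only if
  \[
    (-)\cdot\bar\alpha S\colon\Hom(ZS,H^*)\to\Hom(FMS,H^*)
  \]
  is a bijection for every module $S\colon\CX\tor\CA$.
\end{lemma}

\begin{proof}
  It suffices to see that the following square commutes, its vertical
  bijections being given by the lifting property and transposition:
  \[
    \begin{CD}
      \Hom(S,Z^*H^*) @>{\kappa_H\cdot(-)}>> \Hom(S,\CB(M,F^*H^*))\\
      @V{\cong}VV @VV{\cong}V\\
      \Hom(ZS,H^*) @>{(-)\cdot\bar\alpha S}>> \Hom(FMS,H^*).
    \end{CD}
  \]
  The last two arrows of~\eqref{comp} make up the action of $\CC$ on
  $H^*$, so by~(a) the composite~\eqref{comp} is
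  $F^*\varepsilon_ZH^*\cdot\alpha Z^*H^*$. If $s\colon S\Ra Z^*H^*$ has
  transpose $t=\varepsilon_ZH^*\cdot Zs$, the lifting property
  therefore takes $\kappa_H\cdot s$ to
  \[
    F^*\varepsilon_ZH^*\cdot\alpha Z^*H^*\cdot Ms
    =F^*\varepsilon_ZH^*\cdot F^*Zs\cdot\alpha S
    =F^*t\cdot\alpha S,
  \]
  whose transpose is $t\cdot\bar\alpha S$ by~\eqref{key}.
\end{proof}

Here is the theorem, with the two pasting equalities of~\cite{GS}
written as formulas.

\begin{theorem}[Garner--Street]\label{main}
  For any module $M\colon\CA\tor\CB$ and functor $F\colon\CB\to\CC$,
  the following are equivalent:
  \begin{enumerate}[(i),itemsep=0.25\baselineskip]
  \item Some cocone $(Z,\alpha)$ is an absolute $M$-weighted colimit
    of $F$;
  \item There are a cocone $(Z,\alpha)$ and a module morphism
    $\beta\colon Z\Ra FM$ such that
    \begin{align}
      F^*\beta\cdot\alpha&=\eta_FM,\label{one}\\
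      \varepsilon_FZ\cdot F\alpha\cdot\beta&=1_Z;\label{two}
    \end{align}
  \item $FM\cong Z$ for some functor $Z\colon\CA\to\CC$.
  \end{enumerate}
  When idempotents split in $\CC$, these are also equivalent to:
  \begin{enumerate}[(i),start=4]
  \item There are $Z$, $\alpha$ and $\beta$ as in (ii), subject only
    to~\eqref{one}.
  \end{enumerate}
  Moreover, a given cocone $(Z,\alpha)$ is an absolute colimit if and
  only if $\bar\alpha$ is invertible.
\end{theorem}

\begin{proof}
  Since transposition is bijective, (iii) says that $\bar\alpha$ is
  invertible for some cocone $(Z,\alpha)$. The first two steps below
  keep the cocone fixed, and so also prove the final assertion.

  \emph{(iii) $\Ra$ (i)}: If $\bar\alpha$ is invertible then so is
  every $\bar\alpha S$, and hence every $\kappa_H$ by Lemma~\ref{lem}.

  \emph{(i) $\Ra$ (iii)}: Given $T\colon\CA\tor\CC$, write
  $T\cong\Y^*G$ as in~(b), and take $H=\Y$ and $S=G^*$ in
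  Lemma~\ref{lem}. The second transposition in~\eqref{transp} turns
  the resulting bijection into
  \[
    (-)\cdot\bar\alpha\colon\Hom(Z,T)\to\Hom(FM,T).
  \]
  As $T$ is arbitrary, $\bar\alpha$ is invertible.

  \emph{(ii) $\Leftrightarrow$ (iii)}: By~\eqref{key} with $S=1_\CA$,
  the left side of~\eqref{one} transposes to $\beta\cdot\bar\alpha$.
  The right side, being the unit, transposes to $1_{FM}$.
  So~\eqref{one} says that $\beta\cdot\bar\alpha=1_{FM}$,
  while~\eqref{two} is literally $\bar\alpha\cdot\beta=1_Z$.

  \emph{(ii) $\Ra$ (iv)}: Forget~\eqref{two}.

  \emph{(iv) $\Ra$ (iii)}: Since $\beta\cdot\bar\alpha=1_{FM}$, each
  presheaf $(FM)(-,A)$ splits an idempotent on $\Y ZA$. As $\Y$ is
  fully faithful, this comes from an idempotent on $ZA$, which splits
  through some object $Z'A$. By uniqueness of splittings,
  $(FM)(-,A)\cong\Y Z'A$. Thus $FM\colon\CA\to\PP\CC$ lands in the
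  essential image of the fully faithful $\Y$, and so is isomorphic to
  $\Y Z'$ for a functor $Z'\colon\CA\to\CC$.
\end{proof}

\section{Absolute colimit $\Rightarrow$ absolute weight}

The second theorem of Garner and Street~\cite[Theorem~3.1]{GS} is a
quick consequence. We record the deduction, which is in substance
theirs.

\begin{corollary}
  Let $Z$ be an absolute $M$-weighted colimit of $F$, and let $F=F'J$
  with $F'$ fully faithful. Then $Z$ is the colimit of $F'$ weighted
  by $M'=JM$, and $M'$ has the right adjoint $\CC(Z,F')$ in $\Mod$.
\end{corollary}

\begin{proof}
  Theorem~\ref{main} gives $F'M'=FM\cong Z$ and then, applied to $M'$
  and $F'$, the first claim. Since $\eta_{F'}$ is invertible, we have
  bijections
  \begin{align*}
    \Hom(M'S,T)&\cong\Hom(M'S,(F')^*F'T)\\
    &\cong\Hom(ZS,F'T)\cong\Hom(S,Z^*F'T).
  \end{align*}
  These are natural in $S$ and $T$ and commute with precomposition by
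  modules. Hence $M'\dashv Z^*F'$.
\end{proof}

\section{An example}

\begin{example}
  Enrich over abelian groups, let $\CA$ be the ring $\mathbb Z$, let
  $F\colon B\to C$ be a ring homomorphism, and let $M$ be a right
  $B$-module. A cocone is a $B$-linear map $\alpha\colon M\to C$, and
  $\bar\alpha\colon M\otimes_BC\to C$ sends $m\otimes c$ to
  $\alpha(m)c$. The cocone is a colimit when $\Hom_C(\bar\alpha,C)$ is
  bijective. Our proof says that it is absolute when
  $\Hom_C(\bar\alpha,T)$ is bijective for \emph{every} right
  $C$-module $T$. For instance, with $B=C=\mathbb Z$, the projection
  $\mathbb Z\oplus\mathbb Z/2\to\mathbb Z$ is a colimit, and
  $T=\mathbb Z/2$ shows that it is not absolute.
\end{example}

\section{Remarks on the proof}

\begin{remark}
  The familiar proof of Par\'e's Yoneda criterion uses three results
  about colimits: the colimit of $\Y F$ in $\PP\CC$ is $FM$; each $H$
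  extends to a cocontinuous functor $\PP\CC\to\PP\CX$; and the Yoneda
  embedding of $\CX$ reflects colimits. For $H=\Y$, the transposition
  in Lemma~\ref{lem} is essentially the one which proves the first of
  these. Making it for general $H$ costs nothing more, and removes the
  need for the other two. It also keeps track of the cocone, so there
  is no abstract isomorphism to be matched afterwards with the
  canonical comparison.
\end{remark}

\begin{remark}
  The size of $\PP\CC$ plays no role. In (i) $\Ra$ (iii) we used only
  that each $T\colon\CA\tor\CC$ is isomorphic to $H^*G$ for some
  functors $H$ and $G$. For this one may replace $\PP\CC$ by its full
  subcategory on the representables and the presheaves $T(-,A)$, which
  is small when $\CA$ and $\CC$ are. So the proof stands if
  absoluteness is tested only on functors between small categories.
\end{remark}

\end{document}
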